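# A short proof of the convergence of the self-interacting Adaptive Biasing Force method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benaïm, Bréhier and Monmarché proved that the Adaptive Biasing Force algorithm, driven by its own unweighted occupation measure, converges almost surely when the regularization parameter $\epsilon$ is small. They also proved that the limiting bias is within $O(\sqrt\epsilon)$ of the free energy. We give a short proof of the full theorem. We measure the distance between two probability measures by the uniform distance between the mean forces they produce. For this pseudometric the equilibrium map is a global contraction, and balls are convex. An elementary averaging lemma then shows that the limit set of the occupation measure has radius zero. The proof uses no limiting flow, asymptotic pseudotrajectory, Poisson equation for the diffusion, or semigroup estimate.

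## 1. The theorem

Let $\mathbb T=\mathbb R/\mathbb Z$, write $x=(y,z)\in\mathbb T^{d-m}\times\mathbb T^m$, and let $V\in C^\infty(\mathbb T^d)$. The free energy and its centred version are
$$
A_\star(z)=-\log\int e^{-V(y,z)}\,dy,\qquad \bar A_\star=A_\star-\int A_\star\,dz .
$$
Let $\mathcal P$ be the set of probability measures on $\mathbb T^d$, with the weak topology. We write $\mu(f)=\int f\,d\mu$.

For $\epsilon\in(0,1]$, let $K_\epsilon:\mathbb T^m\times\mathbb T^m\to(0,\infty)$ be smooth. We assume that there is a constant $c_K$ such that, for all $\epsilon$ and all $\zeta\in\mathbb T^m$,
$$
\int K_\epsilon(z,\zeta)\,dz=1,\qquad \int|z-\zeta|\,K_\epsilon(z,\zeta)\,dz\le\sqrt{c_K\epsilon}. \tag{K}
$$
Here $|z-\zeta|$ is the distance on the torus. By the Cauchy–Schwarz inequality, (K) follows from the kernel assumption of [1].

For a smooth vector field $G$ on $\mathbb T^m$, let $SG$ be the zero-mean solution $A$ of $\Delta A=\operatorname{div}G$. Equivalently, $SG$ is the zero-mean minimizer of $\int|G-\nabla A|^2dz$. The estimated mean force and the bias associated with $\mu\in\mathcal P$ are
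$$
F[\mu](\zeta)=\frac{\int\nabla_zV(y,z)\,K_\epsilon(z,\zeta)\,d\mu(y,z)}{\int K_\epsilon(z,\zeta)\,d\mu(y,z)},\qquad A[\mu]=SF[\mu].
$$
We suppress their dependence on $\epsilon$. The Adaptive Biasing Force (ABF) process $X_t=(Y_t,Z_t)$ solves
$$
dX_t=-\nabla\big(V-A[\mu_t]\big)(X_t)\,dt+\sqrt2\,dW_t,\qquad \mu_t=\frac1t\int_0^t\delta_{X_s}\,ds, \tag{1}
$$
with $X_0=x_0$ and $\mu_0=\delta_{x_0}$. Here $W$ is a $d$-dimensional Brownian motion, and functions of $z$ are viewed as functions on $\mathbb T^d$.

Finally, for $B\in C(\mathbb T^m)$ and $\mu\in\mathcal P$, define probability measures
$$
\pi_B(dy\,dz)\propto e^{B(z)-V(y,z)}\,dy\,dz,\qquad \Pi(\mu)=\pi_{A[\mu]} .
$$

**Theorem** (Benaïm–Bréhier–Monmarché [1]). *Assume (K). There exist $\epsilon_0>0$ and finite constants $C_p$, $1\le p<\infty$, such that the following holds for every $\epsilon\in(0,\epsilon_0]$.*

*(a) The map $\Pi$ has a unique fixed point $\mu_\infty\in\mathcal P$.*

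*(b) For every $p\in[1,\infty)$, $\ \|A[\mu_\infty]-\bar A_\star\|_{W^{1,p}}\le C_p\sqrt\epsilon$.*

*(c) For every $x_0$, almost surely, $\mu_t\to\mu_\infty$ weakly and $A[\mu_t]\to A[\mu_\infty]$ in every $C^k$, hence in every $W^{1,p}$.*

### Previous work

To my knowledge, the proof in [1] is the only previous proof of this theorem. It follows the ODE method of Benaïm, Ledoux and Raimond [2].

Other convergence results concern different dynamics. Lelièvre, Rousset and Stoltz [3] treat the mean-field version, in which the law of $X_t$ replaces $\mu_t$. Benaïm and Bréhier [4], for an adaptive biasing potential, and Ehrlacher, Lelièvre and Monmarché [5], for ABF, use a reweighted occupation measure. Its limit is the Gibbs measure of $V$, so no nonlinear fixed-point problem arises.

### What is new

The contribution is the proof. It is organized around the pseudometric
$$
D(\mu,\nu)=\|F[\mu]-F[\nu]\|_\infty
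$$
and the set $\Lambda$ of limit points of $\mu_t$ as $t\to\infty$. We prove three facts.

1. For small $\epsilon$, $\Pi$ contracts $D$ by a factor $1/2$ on all of $\mathcal P$.
2. The $D$-balls are closed and convex.
3. Almost surely, every closed convex set containing $\Pi(\Lambda)$ contains $\Lambda$.

Together they show that the $D$-radius $r$ of $\Lambda$ about the fixed point satisfies $r\le r/2$. This replaces the main steps of [1] as follows.

| In [1] | Here |
|---|---|
| Bounds for a family of Poisson equations, using log-Sobolev inequalities, ultracontractivity and Bakry–Émery calculus, then time regularity of the solutions | Itô's formula for sines and cosines, and uniqueness of the stationary measure |
| Construction of the flow $\dot\mu=\Pi(\mu)-\mu$ and the asymptotic pseudotrajectory property | A Cesàro mean |
| An attracting set of Gibbs measures, and an $L^2$ contraction for their densities | One covariance bound |
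| Exponential stability of the flow on that set, and a two-stage comparison with $\mu_t$ | The inequality $r\le r/2$ |

Several ideas are borrowed, and each is proved here in the form needed.

- The uniform bound (3), the formula (6), and the centring that produces the factor $\sqrt\epsilon$ come from [1].
- Confining limit sets to convex hulls of images of $\Pi$ goes back to [2], where it is deduced from the flow.
- Time windows on which $\mu_t$ is nearly constant were used by Kleptsyn and Kurtzmann [6].
- Identifying limits of occupation measures through the generator is classical in stochastic averaging; see Kurtz [7].

## 2. Preliminaries

**The operator $S$.** We use the textbook fact that the periodic Riesz transforms $R_j$, with Fourier multipliers $-ik_j/|k|$ for $k\ne0$ and $0$ for $k=0$, are bounded on $L^p(\mathbb T^m)$ for $1<p<\infty$ [8, Chapters VI–VII]. Since $\partial_jSG=-\sum_lR_jR_lG_l$, Poincaré's inequality gives the first bound in
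$$
\|SG\|_{W^{1,p}}\le c_p\|G\|_\infty\quad(1\le p<\infty),\qquad \|SG\|_\infty\le c\,\|G\|_\infty . \tag{2}
$$
The case $p=1$ follows from $p=2$. The second bound follows from the first by Sobolev embedding with $p>m$.

Each $F[\mu](\zeta)$ is an average of values of $\nabla_zV$. Hence, for all $\mu$ and $\epsilon$,
$$
\|A[\mu]\|_\infty\le M:=c\,\|\nabla_zV\|_\infty . \tag{3}
$$

**Regularity at fixed $\epsilon$.** The space $\mathcal P$ is compact. It is metrized by the Wasserstein distance
$$
\rho(\mu,\nu)=\sup\{\mu(f)-\nu(f):\operatorname{Lip}f\le1\},
$$
which is jointly convex and bounded by $\sqrt d$. For fixed $\epsilon$ and every $k$,
$$
\mu\mapsto F[\mu]\ \text{ and }\ \mu\mapsto A[\mu]\quad\text{are bounded and Lipschitz from }(\mathcal P,\rho)\text{ to }C^k. \tag{4}
$$
Indeed, the numerator and denominator of $F[\mu]$ are integrals against $\mu$ of smooth functions of $(x,\zeta)$, so they have this property. The denominator is at least $\min K_\epsilon>0$, so the quotient has it too. Finally, $S$ commutes with derivatives, so it is bounded on $C^k$ by (2).

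**Well-posedness.** Lift (1) to $\mathbb R^d$. The occupation measures at time $t$ of two continuous paths $x,x'$ are at $\rho$-distance at most $\sup_{s\le t}|x_s-x_s'|$. By (4), the corresponding drifts at time $t$ are bounded, and differ by at most a constant times this supremum. Picard iteration, for each path of $W$, therefore gives a unique global solution of (1), and this solution is adapted.

## 3. Contraction and convexity

Let $\mathcal B=\{B\in C(\mathbb T^m):\|B\|_\infty\le M\}$, and set
$$
\kappa=\sqrt{c_K}\,\operatorname{Lip}(\nabla A_\star)\,e^{2M+\operatorname{osc}A_\star},
$$
where $\operatorname{osc}=\max-\min$. Neither $\mathcal B$ nor $\kappa$ depends on $\epsilon$.

**Lemma 1.** *For all $B,B'\in\mathcal B$,*
$$
\|F[\pi_B]-\nabla A_\star\|_\infty\le\kappa\sqrt\epsilon,\qquad \|F[\pi_{B'}]-F[\pi_B]\|_\infty\le2\kappa\sqrt\epsilon\,\|B'-B\|_\infty . \tag{5}
$$

*Proof.* Fix $\zeta$. Put $g(z)=\nabla A_\star(z)-\nabla A_\star(\zeta)$, and let $q_B$ be the probability measure on $\mathbb T^m$ proportional to $e^{B(z)-A_\star(z)}K_\epsilon(z,\zeta)\,dz$. We have
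$$
\int e^{-V}dy=e^{-A_\star},\qquad \int\nabla_zV\,e^{-V}dy=\nabla A_\star\,e^{-A_\star}.
$$
Integrating out $y$ in the definition of $F$ therefore gives
$$
F[\pi_B](\zeta)-\nabla A_\star(\zeta)=q_B(g). \tag{6}
$$
By the first part of (K), the density of $q_B$ is at most $e^{2M+\operatorname{osc}A_\star}K_\epsilon(\cdot,\zeta)$. By the second part, $q_B(|g|)\le\kappa\sqrt\epsilon$. This proves the first bound.

For the second, let $h=B'-B$ and $B_s=B+sh$, which lies in $\mathcal B$ for $s\in[0,1]$. Then
$$
\Big|\frac{d}{ds}\,q_{B_s}(g)\Big|=\Big|\int g\,\big(h-q_{B_s}(h)\big)\,dq_{B_s}\Big|\le2\|h\|_\infty\,q_{B_s}(|g|)\le2\kappa\sqrt\epsilon\,\|h\|_\infty .
$$
Integrate over $s$ and use (6). ∎

Choose $\epsilon_0\in(0,1]$ with $4c\kappa\sqrt{\epsilon_0}\le1$, and from now on fix $\epsilon\le\epsilon_0$. By (3), (5) and (2), for all $\mu,\nu\in\mathcal P$,
$$
D\big(\Pi(\mu),\Pi(\nu)\big)\le2\kappa\sqrt\epsilon\,\|A[\mu]-A[\nu]\|_\infty\le\tfrac12D(\mu,\nu). \tag{7}
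$$

**Proof of (a).** The map $T(B)=A[\pi_B]$ sends $\mathcal B$ into itself by (3). It is $\frac12$-Lipschitz for the uniform norm by (2) and (5). It therefore has a unique fixed point $B_\infty\in\mathcal B$. The measure $\mu_\infty=\pi_{B_\infty}$ satisfies $A[\mu_\infty]=B_\infty$, so $\Pi(\mu_\infty)=\mu_\infty$.

Conversely, suppose $\Pi(\mu)=\mu$. Then $T(A[\mu])=A[\mu]$, so $A[\mu]=B_\infty$ and $\mu=\mu_\infty$. ∎

**Proof of (b).** Since $S\nabla A_\star=\bar A_\star$, the bounds (2) and (5) give
$$
\|A[\mu_\infty]-\bar A_\star\|_{W^{1,p}}=\big\|S\big(F[\pi_{B_\infty}]-\nabla A_\star\big)\big\|_{W^{1,p}}\le c_p\kappa\sqrt\epsilon .
$$
So we may take $C_p=c_p\kappa$. ∎

The map $F$ is not affine in $\mu$, but it is a ratio of affine maps. This is enough to make balls convex.

**Lemma 2.** *For every $r\ge0$, the set $\mathcal C_r=\{\mu\in\mathcal P:D(\mu,\mu_\infty)\le r\}$ is closed and convex.*

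*Proof.* Clearing the positive denominator, $\mu\in\mathcal C_r$ if and only if, for every $\zeta$,
$$
\Big|\int\big(\nabla_zV(y,z)-F[\mu_\infty](\zeta)\big)K_\epsilon(z,\zeta)\,d\mu\Big|-r\int K_\epsilon(z,\zeta)\,d\mu\le0 .
$$
For each $\zeta$, the left side is a continuous convex function of $\mu$. ∎

## 4. Averaging

For $\nu\in\mathcal P$, let
$$
L_\nu=\Delta-\nabla\big(V-A[\nu]\big)\cdot\nabla .
$$
Let $\mathcal E$ be the countable family of functions $\cos(2\pi k\cdot x)$ and $\sin(2\pi k\cdot x)$, $k\in\mathbb Z^d$. The next lemma is the standard uniqueness of the stationary measure. We include its proof for completeness.

**Lemma 3.** *If $\eta,\nu\in\mathcal P$ and $\eta(L_\nu f)=0$ for all $f\in\mathcal E$, then $\eta=\Pi(\nu)$.*

*Proof.* The function $U=V-A[\nu]$ is smooth. The hypothesis says that all Fourier coefficients of the distribution $\Delta\eta+\operatorname{div}(\eta\nabla U)$ vanish, so this distribution is zero. Hence, if $\eta$ lies in the Sobolev space $H^s$, then $\Delta\eta\in H^{s-1}$, and so $\eta\in H^{s+1}$. Since $\eta$ has bounded Fourier coefficients, $\eta\in H^{-d}$. By induction, $\eta$ is smooth.

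Write $\eta=ue^{-U}dx$. The equation becomes $\operatorname{div}(e^{-U}\nabla u)=0$. Multiplying by $u$ and integrating gives $\int|\nabla u|^2e^{-U}dx=0$, so $u$ is constant. ∎

Recall that $\Lambda$ is the random set of limit points of $\mu_t$ as $t\to\infty$. It is nonempty because $\mathcal P$ is compact.

**Lemma 4.** *Almost surely, every closed convex set $\mathcal C\subset\mathcal P$ that contains $\Pi(\Lambda)$ also contains $\Lambda$.*

*Proof.* For $n\ge0$, put
$$
t_n=n^3,\qquad \ell_n=t_{n+1}-t_n,\qquad \eta_n=\frac1{\ell_n}\int_{t_n}^{t_{n+1}}\delta_{X_s}\,ds .
$$
These windows satisfy $\ell_n/t_n\to0$ and $\sum_n1/\ell_n<\infty$. For $n\ge1$ and $t\in[t_n,t_{n+1}]$, the measure $\mu_t$ is a mixture of $\mu_{t_n}$, with weight $t_n/t$, and another probability measure. Hence
$$
\sup_{t\in[t_n,t_{n+1}]}\rho(\mu_t,\mu_{t_n})\le\sqrt d\;\ell_n/t_n\longrightarrow0 . \tag{8}
$$

*Step 1: the almost sure event.* For $f\in\mathcal E$, Itô's formula gives
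$$
e_n(f):=\frac1{\ell_n}\int_{t_n}^{t_{n+1}}L_{\mu_s}f(X_s)\,ds=\frac{f(X_{t_{n+1}})-f(X_{t_n})}{\ell_n}-\frac{\sqrt2}{\ell_n}\int_{t_n}^{t_{n+1}}\nabla f(X_s)\cdot dW_s .
$$
By the Itô isometry, $\mathbb E[e_n(f)^2]\le C_f/\ell_n$ for a constant $C_f$. Thus $\sum_ne_n(f)^2$ has finite expectation. Almost surely, then, $e_n(f)\to0$ for all $f\in\mathcal E$. Fix an outcome in this event. The rest of the argument is deterministic.

*Step 2: every limit point $\eta$ of $(\eta_n)$ lies in $\Pi(\Lambda)$.* By compactness, there is a subsequence along which $\eta_n\to\eta$ and $\mu_{t_n}\to\nu$ for some $\nu\in\Lambda$. Let $f\in\mathcal E$. Along this subsequence, (8) and (4) give
$$
\sup_{s\in[t_n,t_{n+1}]}\|L_{\mu_s}f-L_\nu f\|_\infty\longrightarrow0 .
$$
Therefore
$$
\eta(L_\nu f)=\lim\eta_n(L_\nu f)=\lim e_n(f)=0 .
$$
By Lemma 3, $\eta=\Pi(\nu)$.

*Step 3: Cesàro means.* Let $\mathcal C\supset\Pi(\Lambda)$ be closed and convex. The function $\phi(\mu)=\inf_{\nu\in\mathcal C}\rho(\mu,\nu)$ is convex and $1$-Lipschitz, and it vanishes exactly on $\mathcal C$. By Step 2 and compactness, $\phi(\eta_n)\to0$. Since $\mu_{t_n}=\sum_{j<n}(\ell_j/t_n)\,\eta_j$ is a convex combination,
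$$
\phi(\mu_{t_n})\le\frac1{t_n}\sum_{j<n}\ell_j\,\phi(\eta_j)\longrightarrow0 .
$$
By (8), $\phi(\mu_t)\to0$ as $t\to\infty$. Hence $\Lambda\subset\mathcal C$. ∎

## 5. Proof of (c)

Work on the event of Lemma 4. This event does not depend on $\mathcal C$, so we may choose $\mathcal C$ depending on the outcome. Let
$$
r=\sup_{\nu\in\Lambda}D(\nu,\mu_\infty)\le2\|\nabla_zV\|_\infty .
$$
By (7) and $\Pi(\mu_\infty)=\mu_\infty$, we have $\Pi(\Lambda)\subset\mathcal C_{r/2}$. By Lemmas 2 and 4, $\Lambda\subset\mathcal C_{r/2}$. Thus $r\le r/2$, and $r=0$.

Every $\nu\in\Lambda$ therefore satisfies $F[\nu]=F[\mu_\infty]$. Since $\Pi(\nu)$ depends on $\nu$ only through $F[\nu]$, we get $\Pi(\Lambda)=\{\mu_\infty\}$. Lemma 4, applied with $\mathcal C=\{\mu_\infty\}$, now gives $\Lambda=\{\mu_\infty\}$.

By compactness, $\mu_t\to\mu_\infty$ weakly. By (4), $A[\mu_t]\to A[\mu_\infty]$ in every $C^k$. This completes the proof of the theorem. ∎

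**Remark (several walkers).** In practice one often runs $N$ copies $X^1,\dots,X^N$ of (1), with independent Brownian motions and the shared measure $\mu_t=\frac1{Nt}\sum_i\int_0^t\delta_{X^i_s}\,ds$. The theorem holds for this system, with the same $\epsilon_0$, $C_p$ and $\mu_\infty$. In Lemma 4, replace $\eta_n$ and $e_n(f)$ by their averages over the $N$ walkers. Nothing else changes.
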